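\documentclass[12pt,leqno]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\def\C{\mathbb C}
\def\CC{\widehat{\mathbb C}}
\def\crit{\operatorname{crit}}
\def\dist{\operatorname{dist}}
\def\modulus{\operatorname{mod}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\title[Boundaries of wandering domains]
{A short proof of the Bergweiler--Zheng criterion for boundaries of
wandering domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Bergweiler and Zheng gave a criterion for the boundary of a multiply
connected wandering domain of an entire function not to be uniformly
perfect. We give a short proof, in which their inductive construction
is replaced by a count of the preimage components of two disjoint
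discs. The proof also yields an explicit modulus estimate and shows
that one of the hypotheses can be weakened.
\end{abstract}

\maketitle

\section{Introduction and results}

Let $f$ be a transcendental entire function. The largest open set on
which the iterates $f^k$ form a normal family is the \emph{Fatou set}
$F(f)$, and $J(f)=\C\setminus F(f)$ is the \emph{Julia set}. We refer
to~\cite{Bergweiler93} for background. Given a component $U_0$ of
$F(f)$, or \emph{Fatou component}, we write $U_k$ for the component
containing $f^k(U_0)$. If these components are pairwise distinct, then
$U_0$ is a \emph{wandering domain}.

The first wandering domain was found by Baker~\cite{Baker76}, and it
is multiply connected. The only dynamical result that we need is also
due to him~\cite{Baker75,Baker84}. We quote it from
\cite[Section~1]{BRS}; a recent survey of the subject is~\cite{DN}.

\begin{thma}
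A multiply connected Fatou component $U_0$ of a transcendental entire
function is wandering. Moreover,
\begin{itemize}
\item[(i)] $U_k$ is bounded for every $k$;
\item[(ii)] $0$ lies in a bounded component of $\C\setminus U_k$ for
large $k$;
\item[(iii)] $\dist(0,U_k)\to\infty$ as $k\to\infty$.
\end{itemize}
\end{thma}

An \emph{annulus}, that is, a doubly connected domain, is said to
\emph{separate} a closed set $K$ if it is disjoint from $K$ and both
of its complementary components meet~$K$. Following Beardon and
Pommerenke~\cite{BP,Pommerenke79}, we call $K$ \emph{uniformly perfect}
if the moduli $\modulus(A)$ of the annuli $A$ separating $K$ are
bounded. In the situation of Theorem~A the Julia set is never
uniformly perfect, by a result of Zheng~\cite{Zheng06}. For the
boundary of the single component $U_0$, Bergweiler and Zheng~\cite{BZ}
showed that both cases occur, even when $U_0$ is infinitely connected.
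Their main result is a criterion for $\partial U_0$ not to be
uniformly perfect.

We state it in their notation. For a bounded domain $U$, let
$\widetilde U$ be the domain obtained by filling in all bounded
components of $\C\setminus U$. For large $k$, let $C_k$ be the
component of $\C\setminus U_k$ containing~$0$. Counting
multiplicities, here and throughout, put
\begin{align*}
l_k&=\#\{c\in\widetilde{U_k}: f'(c)=0,\ f(c)\notin C_{k+1}\},\\
m_k&=\#\{z\in C_k: f(z)=0\},\\
n_k&=\#\{z\in\widetilde{U_k}: f(z)=0\}.
\end{align*}
Finally, $\crit(f)$ is the set of zeros of $f'$.

\begin{thmb}[{\cite[Theorem~1.1]{BZ}}]
Let $U_0$ be a multiply connected Fatou component of a transcendental
entire function $f$, and assume that
\begin{equation}\label{1a}
l_k<m_k\quad\text{for all large } k.
\end{equation}
Assume further that, for infinitely many $k$, the domain $U_k$ meets
$\crit(f)$ and there is an annulus $A_{k+1}\subset U_{k+1}$ with
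$C_{k+1}$ on its inside and $U_{k+1}\cap f(\crit(f))$ on its outside.
If
\begin{equation}\label{1b}
\frac{\modulus(A_{k+1})}{n_k-m_k}\to\infty
\end{equation}
along these $k$, then $\partial U_0$ is not uniformly perfect.
\end{thmb}

For the words ``inside'' and ``outside'' see Remark~\ref{rem1}. The
criterion is applied in~\cite{BZ} to Baker's examples
from~\cite{Baker76,Baker85}, and \cite[Theorem~1.3]{BZ} shows that a
positive lower bound for the quotient in~\eqref{1b} would not suffice.
We do not revisit these examples. Our purpose is to give a simpler
proof of Theorem~B, in the following quantitative form.

\begin{thm}\label{thm1}
Let $U_0$ be a multiply connected Fatou component of a transcendental
entire function $f$. Then for all large $k$ we have $m_{k-1}\geq 2$,
and the following holds.

Let $A\subset U_{k+1}$ be an annulus with $0\in\widetilde A$. Suppose
that no critical value of $f|_{\widetilde{U_k}}$ lies in $A$ and that
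at least one lies outside $\widetilde A$. Then $n_k>m_k$, and $U_0$
contains an annulus $B$ which separates $\partial U_0$ and satisfies
\begin{equation}\label{1c}
\modulus(B)\geq\frac{1}{q_k^2}\cdot\frac{\modulus(A)}{n_k-m_k},
\quad\text{where}\quad
q_k=\left\lceil\frac{l_{k-1}+1}{m_{k-1}-1}\right\rceil .
\end{equation}
\end{thm}

Theorem~B follows at once. The annulus $A=A_{k+1}$ contains no
critical value of $f$, and the critical points in $U_k$ are mapped
outside~$\widetilde A$. Moreover, \eqref{1a} gives $q_k\leq 2$. So
by~\eqref{1b} and~\eqref{1c} there are annuli of arbitrarily large
modulus separating $\partial U_0$. We also see that~\eqref{1a} can be
relaxed: it is enough that $l_{k-1}/m_{k-1}$ be bounded along the
indices $k$ occurring in~\eqref{1b}.

The proof in~\cite{BZ} first finds an annulus in $U_k$ which does not
surround~$0$, by applying the Riemann--Hurwitz formula to the multiply
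connected preimage of an auxiliary annulus. It then pulls this annulus
back one level at a time, using~\eqref{1a} at each level to obtain a
univalent branch of $f^{-1}$. The first few levels are handled by
Zheng's theorem~\cite{Zheng00} that uniform perfectness of the
boundary is invariant under proper maps.

We keep the idea of passing to a preimage away from $0$ and bounding
its degree by counting zeros. The auxiliary annulus, the induction and
Zheng's theorem are not needed. Instead we treat $f^k$ as a single
map. Two disjoint discs together have more preimage components than
the degree of this map. A disc containing $C_k$ has few of them. So
the other disc has many, and one of these must have small degree.

\section{Preliminaries}

By a \emph{disc} we mean a bounded simply connected domain in~$\C$.
Let $g:G\to H$ be a proper holomorphic map of degree $d$ between
discs. By the Riemann--Hurwitz formula~\cite[Section~1.3]{Steinmetz},
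it has $d-1$ critical points. If $D\subset H$ is a disc, then the
components of $g^{-1}(D)$ are called the \emph{islands} of $g$
over~$D$. They are discs, by the argument principle. Each is mapped
properly onto $D$, and their degrees add up to~$d$.

The following count is well known. It appears in the proof
of~\cite[Lemma~2.3]{BZ}, and its use for two disjoint discs is
familiar from the theory of islands; see
\cite[Section~4]{Bergweiler06}.

\begin{lemma}\label{lemma1}
The number of islands of $g$ over $D$ is
\[
1+\#\{c\in G: g'(c)=0,\ g(c)\notin D\}.
\]
In particular, the total number of islands over two disjoint discs
in $H$ is greater than~$d$.
\end{lemma}

\begin{proof}
If there are $s$ islands over $D$, then they contain $d-s$ of the
$d-1$ critical points, which leaves $s-1$. For two disjoint discs,
every critical point is counted at least once, so the total is at
least $2+(d-1)$.
\end{proof}

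For a bounded domain $U$, the set $\widetilde U$ is the smallest disc
containing~$U$, and $\partial\widetilde U$ is a connected subset of
$\partial U$. The next lemma is standard and is used tacitly
in~\cite{BZ}. We prove it for completeness. Recall that an entire
function maps any bounded component of the preimage of a domain
properly onto that domain.

\begin{lemma}\label{lemma2}
Let $g$ be entire, let $U$ and $V$ be bounded domains, and suppose that
$g:U\to V$ is proper. Then $g:\widetilde U\to\widetilde V$ is proper
and $\widetilde U\cap g^{-1}(V)=U$.
\end{lemma}

\begin{proof}
The connected set $g(\partial\widetilde U)\subset\partial V$ lies in
one component $X$ of $\CC\setminus V$. The domain $\CC\setminus X$
meets $g(\widetilde U)$ but not its boundary, and so it is contained
in $g(\widetilde U)$. Hence $\infty\in X$. The component of
$g^{-1}(\widetilde V)$ containing $U$ therefore avoids
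$\partial\widetilde U$ and lies in~$\widetilde U$. Being simply
connected, it equals~$\widetilde U$. This proves the first claim.

A component of $g^{-1}(V)$ other than $U$ which meets $\widetilde U$
would lie in a bounded component $K$ of $\C\setminus U$. Then $g(K)$
would be a compact subset of $\widetilde V$ containing~$V$. This is
impossible since $\partial\widetilde V\subset\partial V$.
\end{proof}

We apply this in the setting of Theorem~\ref{thm1}. By Theorem~A,
part~(i), the maps $f^j:U_k\to U_{k+j}$ are proper, and hence so are
the maps $f^j:\widetilde{U_k}\to\widetilde{U_{k+j}}$. For large $k$ the
degree of $f:\widetilde{U_k}\to\widetilde{U_{k+1}}$ is~$n_k$. By
parts~(ii) and~(iii), every compact set lies in
$C_k\subset\widetilde{U_k}$ for large~$k$. Thus $f$ has infinitely
many zeros, since otherwise $(n_k)$ would be bounded and $f$ would be a
polynomial. It follows that $m_k\to\infty$. For large $k$ the connected
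set $f(C_k)$ therefore contains $0$, and by Lemma~\ref{lemma2} it
avoids $U_{k+1}$. Hence
\begin{equation}\label{2a}
m_k\geq 2\quad\text{and}\quad f(C_k)\subset C_{k+1}
\quad\text{for large } k.
\end{equation}

\section{Proof of Theorem~\ref{thm1}}

Let $k$ be so large that~\eqref{2a} holds for $k-1$ and $k$. Note that
$C_{k+1}\subset\widetilde A\subset\widetilde{U_{k+1}}$. The map
$f:\widetilde{U_k}\to\widetilde{U_{k+1}}$ has a critical value outside
$\widetilde A$, so by Lemma~\ref{lemma1} it has at least two islands
over~$\widetilde A$. By~\eqref{2a} one of them, say $D_0$,
contains~$C_k$. Let $D$ be another one. Its degree is the number of
zeros of $f$ in $D$, and thus
\begin{equation}\label{3a}
1\leq\deg(f|_D)\leq n_k-m_k.
\end{equation}

We claim that $f^k:\widetilde{U_0}\to\widetilde{U_k}$ has an island
$W$ over $D$ whose degree $q$ satisfies
\begin{equation}\label{3b}
q\leq q_k.
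\end{equation}
Write $l,m,n$ for $l_{k-1},m_{k-1},n_{k-1}$, and let $t$ be the number
of islands of $f:\widetilde{U_{k-1}}\to\widetilde{U_k}$ over~$D_0$.
Since $C_k\subset D_0$, Lemma~\ref{lemma1} gives $t\leq l+1$. Each of
these islands contains a zero of $f$, and by~\eqref{2a} one of them
contains $C_{k-1}$ and hence at least $m$ zeros. So $n-t\geq m-1$.

Let $N$ be the degree of
$f^{k-1}:\widetilde{U_0}\to\widetilde{U_{k-1}}$. Then $f^k$ has degree
$nN$, and it has at most $tN$ islands over~$D_0$. By
Lemma~\ref{lemma1} it has more than $(n-t)N$ islands over~$D$. As
their degrees add up to $nN$, one of them has degree
\[
q<\frac{n}{n-t}=1+\frac{t}{n-t}\leq 1+\frac{l+1}{m-1}.
\]
This proves~\eqref{3b}.

It remains to pull back $A$ by the proper map
$f^{k+1}:W\to\widetilde A$, which has degree at most $q(n_k-m_k)$
by~\eqref{3a}. Since $f^k|_W$ has $q-1$ critical points and $f|_D$ has
no critical value in $A$, this map has at most $q-1$ critical values
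in~$A$. Identify $A$ conformally with a round annulus and cut it along
concentric circles into $q$ annuli of equal modulus. One of these, say
$A'$, contains none of the critical values. Let $B\subset W$ be a
component of its preimage. Then $f^{k+1}:B\to A'$ is a covering of
degree at most $q(n_k-m_k)$, so $B$ is an annulus with
\[
\modulus(B)\geq\frac{\modulus(A')}{q(n_k-m_k)}
=\frac{\modulus(A)}{q^2(n_k-m_k)}.
\]
Together with~\eqref{3b} this gives~\eqref{1c}.

Finally, Lemma~\ref{lemma2} yields
$B\subset\widetilde{U_0}\cap f^{-(k+1)}(U_{k+1})=U_0$ as well as
$f^{k+1}(\widetilde B)=\widetilde{A'}$. Since
$0\in\widetilde{A'}\setminus U_{k+1}$, the disc $\widetilde B$ is not
contained in~$U_0$. So the bounded component of $\C\setminus B$ meets
$\partial U_0$. The unbounded one contains
$\partial\widetilde{U_0}\subset\partial U_0$. Hence $B$ separates
$\partial U_0$. \qed

\begin{remark}\label{rem1}
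The statement in~\cite{BZ} says only that $A_{k+1}$ separates the
critical values in $U_{k+1}$ from $C_{k+1}$. The proof given there
takes $C_{k+1}$ to be on the inside, as we have done. Some restriction
is needed, because a single critical value is surrounded by annuli in
$U_{k+1}$ of arbitrarily large modulus.

Theorem~B does remain true if $C_{k+1}$ is on the outside of
$A=A_{k+1}$, provided that $A$ separates $\partial U_{k+1}$. After
shrinking $A$ slightly, we may assume that the closure of
$D=\widetilde A$ is disjoint from $C_{k+1}$. Since $C_{k+1}$ is a
continuum with connected complement, it lies in a disc
$D_0\subset\widetilde{U_{k+1}}$ disjoint from~$D$. The proof
of~\eqref{3b}, with $k+1$ in place of $k$, now gives an island of
$f^{k+1}$ over $D$ of degree at most $q_{k+1}\leq 2$. The last two
paragraphs of the proof, with a point of
$\widetilde A\setminus U_{k+1}$ in the role of $0$, then give an
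annulus of modulus at least $\modulus(A)/4$ which separates
$\partial U_0$.
\end{remark}

\end{document}
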